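\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\def\R{{\bf R}}\def\Z{{\bf Z}}\def\N{{\bf N}}\def\Q{{\bf Q}}
\def\vf{\varphi}\def\Spec{{\rm Spec}}\def\O{{\cal O}}
\def\hb{\hfill$\blacksquare$}
\numberwithin{equation}{section}
\title{Quadratic growth of periodic orbits of compactly supported
Hamiltonian diffeomorphisms in $\R^{2n}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it Let $\vf$ be a compactly supported Hamiltonian diffeomorphism of $\R^{2n}$,
and let $\O(T)$ count its periodic orbits with non-zero action and minimal period
at most $T$. We prove that $\limsup\O(T)/T^2>0$, unless the fixed point indices
cancel on every non-zero action level of every iterate of $\vf$. In particular
quadratic growth in this sense holds for every $\vf\ne{\rm id}$ with
$\sup\|D\vf-I\|<1$, in all dimensions and with no non-degeneracy assumption.
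The main step bounds the gaps in the action spectrum of $\vf^k$ uniformly for all
$k$, prime or composite. The constants in the gap bound and in the resulting
count of actions are optimal.}
\end{abstract}

\section{Introduction and main result}

Write points of $\R^{2n}$ as $z=(x,y)$ with $x,y\in\R^n$, and let
$\lambda=y\cdot dx$. Let $\vf$ be the time-one map of a smooth compactly
supported Hamiltonian $H:[0,1]\times\R^{2n}\to\R$ with respect to $d\lambda$.
There is a unique compactly supported function $A_\vf$ with
\begin{equation} dA_\vf=\vf^*\lambda-\lambda. \end{equation}
The {\it action} of a fixed point $z$ is $A_\vf(z)$. The set $\Spec(\vf)$ of all
actions is compact. Since $A_{\vf^k}=\sum_{i=0}^{k-1}A_\vf\circ\vf^i$, the
{\it mean action} $A_{\vf^k}(z)/k$ of a $k$-periodic point depends only on its
orbit. We denote by $\O(T)\in[0,\infty]$ the number of geometrically distinct
periodic orbits with non-zero mean action and minimal period at most $T$. Thus
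the fixed points near infinity are not counted.

In 1992 C. Viterbo \cite{Vit} proved that every $\vf\ne{\rm id}$ has infinitely
many periodic points inside its support (cf. also Chapter 5 of \cite{HoZ}). For
$H\ge0$ his argument yields a linear lower bound for the number of orbits. On
closed manifolds, the proofs of the Conley conjecture by N. Hingston \cite{Hin}
and V. Ginzburg \cite{Gin}, and the theorem of E. Shelukhin \cite{She} on the
Hofer--Zehnder conjecture, produce orbits of large prime period.

The rate suggested by integrable systems is quadratic. For twist maps of the
annulus such a lower bound goes back to W. Neumann \cite{Neu}. Recently B. Albach
\cite{Alb} proved that the growth exponent of closed geodesics on reversible
Finsler two-spheres is at least two, and recorded U. Hryniewicz's conjecture
that a three-dimensional Reeb flow with more than two simple closed orbits has
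quadratically many. For hypersurfaces in $\R^4$ see \cite{Cla}. The growth
question in higher dimensions is raised in the problem list \cite{Ope}.

In higher dimensions there are no rotation numbers to tell orbits apart. The
usual tool for comparing $\vf$ with $\vf^k$ is the Smith inequality (cf.
\cite{Sei}, \cite{ShZ}, \cite{She}), which requires $k$ to be a prime power.
Prime powers have density zero, so a linear number of orbits for each of them
adds up only to order $T^2/\log T$. Our aim is to treat all periods and so to
reach the order $T^2$.

Fix $e>0$ such that, after a symplectic change of coordinates, the supports of
all $H_t$ lie in $\Pi\times\R^{2n-2}$, where $\Pi$ is an open rectangle of area
$e$ in the $(x^1,y^1)$-plane with sides parallel to the axes. For example, if
these supports lie in the ball $\{\pi|z|^2\le\rho\}$, any $e>\rho$ will do. The
same $e$ serves for all iterates of $\vf$ and for $\vf^{-1}$.

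Let $\alpha\notin\Spec(\vf)$; note that $0\in\Spec(\vf)$. For $\alpha>0$ the
fixed points with action greater than $\alpha$ form a compact set which is open
in the fixed point set. We let $\iota(\alpha)\in\Z$ be the fixed point index of
$\vf$ on it. For $\alpha<0$ we use the fixed points with action less than
$\alpha$. If these points are isolated, $\iota(\alpha)$ is the sum of their
indices. The set
\begin{equation}
J(\vf)=\{\alpha\in\R\setminus\Spec(\vf)\mid\iota(\alpha)\ne0\}
\end{equation}
is open and bounded.

\medskip
{\bf Theorem 1.1.} {\it For every $k\in\N$, every closed interval of length $e$
contained in $kJ(\vf)$ meets $\Spec(\vf^k)$. Consequently, for every open set
$V\subset J(\vf)$,}
\begin{equation}\label{1.3}
\liminf_{k\to\infty}\frac{\#(\Spec(\vf^k)\cap kV)}{k}\ \ge\ \frac{|V|}{e}.
\end{equation}

So if $J(\vf)\ne\emptyset$, the number of geometrically distinct orbits whose
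period divides $k$ grows at least linearly along all integers $k$. To pass to
minimal periods, let $N_V(T)$ be the number of pairs $(d,\alpha)$ such that
$d\le T$, $\alpha\in V$, and $\vf$ has an orbit of minimal period $d$ and mean
action $\alpha$. Clearly $N_V(T)\le\O(T)$.

\medskip
{\bf Theorem 1.2.} {\it For every non-empty open set $V\subset J(\vf)$,
\begin{equation}\label{1.4}
\limsup_{T\to\infty}\frac{N_V(T)}{T^2}\ \ge\ \frac{3}{\pi^2}\,\frac{|V|}{e}.
\end{equation}
If this upper limit is finite, then the lower limit is positive. In no dimension
can $3/\pi^2$ be replaced by a larger constant, or the length $e$ in Theorem 1.1
by $\theta e$ with a constant $\theta<1$.}

\medskip
{\bf Theorem 1.3.} {\it Suppose that $\O(T)=o(T^2)$. Then for all $m\in\N$ and
$a\ne0$, the fixed points of $\vf^m$ with action $a$ are finite in number and
their indices add up to zero. In particular
$\limsup_{T\to\infty}\O(T)/T^2>0$ in each of the following cases:

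(i) $\vf\ne{\rm id}$ and $\sup\|D\vf-I\|<1$;

(ii) $\vf$ has a non-degenerate periodic orbit whose mean action is non-zero and
is shared by no other periodic orbit.}

\medskip
{\bf Remark 1.4.} These results fall short of a quadratic bound for all maps and
all $T$ in two respects. First, for minimal periods we bound the upper limit,
and the lower limit only when the upper one is finite. Second, we do not decide
the case in which all indices cancel as in Theorem 1.3. The method uses a
Lefschetz number, and a cyclic group whose order is not a prime power can act
without fixed points on an acyclic space (cf. \cite{CoF}), so homology alone
cannot simply take its place.

\medskip
This paper is organized as follows. In Section 2 we set up a $\Z_k$-invariant
discrete action functional for $\vf^k$, by the broken trajectory method of
M. Chaperon \cite{Cha}. In Section 3.1 we show that its homology dies within
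action $e$, whatever $k$ is. This is a form of the known displacement bound for
the boundary depth (cf. \cite{Vit}, \cite{Ush}), and we give a direct proof. In
Section 3.2 we compute the trace of the generator of $\Z_k$ on this homology.
The $\Z_k$-action on filtered Floer homology was introduced into such questions
by L. Polterovich and E. Shelukhin \cite{PoS}, and the use of indices of iterates
to count periodic orbits is classical (cf. \cite{Dol}). The new point is to play
the trace against the displacement bound. Section 4 contains the proofs of the
theorems. Section 5 (an appendix) states the facts from equivariant Morse theory
that we use.

Throughout, $\N$ is the set of positive integers, $|V|$ is the Lebesgue measure
of $V$, and $\|\cdot\|$ is the operator norm. For a function $G$ we write
$G^a=\{G\le a\}$. Homology has coefficients in $\Q$.

\section{A variational structure for periodic orbits}

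Actions and fixed point indices are invariant under symplectic conjugation. So
we may assume that all $H_t$ are supported in a box $K$, that is, a product of
$2n$ compact intervals, whose sides $I'$ and $I''$ in the $x^1$- and
$y^1$-directions satisfy
\begin{equation}\label{2.1} |I'|\,|I''|<e. \end{equation}

{\bf Lemma 2.1.} {\it Let $\psi$ be a symplectic diffeomorphism which is the
identity outside $K$ and satisfies $\sup\|D\psi-I\|<1$. There is a smooth
function $F(X,y)$ supported in $K$ such that
$$ p(X,y)=(X+\partial_yF,\;y),\qquad q(X,y)=(X,\;y+\partial_XF) $$
are diffeomorphisms of $\R^{2n}$, $\psi=q\circ p^{-1}$, and
$A_\psi\circ p=F-y\cdot\partial_yF$.}

{\bf Proof.} Write $\psi(x,y)=(X,Y)$. The map $(x,y)\mapsto(X,y)$ differs from
the identity by a contraction, so it is a diffeomorphism. Let $p$ be its inverse
and $q=\psi\circ p$. Since $\psi$ is symplectic, the form
$(x-X)\cdot dy+(Y-y)\cdot dX$ is closed, and hence equals $dF$ for a function
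$F(X,y)$. It vanishes on the connected set $\R^{2n}\setminus K$, where we
normalize $F=0$. Finally,
$$ Y\cdot dX-y\cdot dx=\partial_XF\cdot dX-y\cdot d(\partial_yF)
   =d(F-y\cdot\partial_yF). $$
\hb

By subdividing $[0,1]$ we write $\vf=\vf_N\circ\cdots\circ\vf_1$, where each
$\vf_j$ is as in Lemma 2.1, with associated $F_j,p_j,q_j$. We extend these data
to all $j\in\Z$ with period $N$. Let $E_k$ be the Euclidean space of
$kN$-periodic sequences $w=(w_j)$, $w_j=(X_j,y_j)\in\R^{2n}$, and define
\begin{equation}
S_k(w)=Q(w)+\sum_{j=1}^{kN}F_j(w_j),\qquad
Q(w)=\sum_{j=1}^{kN}y_j\cdot(X_j-X_{j-1}).
\end{equation}
The shift $(\sigma w)_j=w_{j+N}$ generates an orthogonal $\Z_k$-action which
preserves $S_k$. The fixed space of $\sigma$ is $E_1$, and
\begin{equation}\label{2.3} S_k|_{E_1}=kS_1. \end{equation}
Put $z_j=p_j(w_j)$ and $u_j=z_j-\vf_{j-1}(z_{j-1})$, and denote the two
components of $u_j$ by $u_j^x,u_j^y\in\R^n$. Differentiation gives
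\begin{equation}\label{2.4}
\frac{\partial S_k}{\partial y_j}=u_j^x,\qquad
\frac{\partial S_k}{\partial X_{j-1}}=-u_j^y .
\end{equation}

{\bf Lemma 2.2.} {\it (i) The map $w\mapsto z_1$ is a bijection from the
critical points of $S_k$ to the fixed points of $\vf^k$, and
$S_k(w)=A_{\vf^k}(z_1)$ at each critical point.

(ii) There is a sign $\varepsilon$ with the following property. If $C$ is a
compact, relatively open subset of the critical set of $S_1$, then the degree of
$\nabla S_1$ around $C$ is $\varepsilon$ times the fixed point index of $\vf$ on
the corresponding set of fixed points.}

{\bf Proof.} By (\ref{2.4}), $w$ is critical exactly when
$z_{j+1}=\vf_j(z_j)$ for all $j$. In that case
$\partial_yF_j(w_j)=X_{j-1}-X_j$, so by Lemma 2.1
$$ A_{\vf_j}(z_j)=F_j(w_j)+y_j\cdot(X_j-X_{j-1}). $$
Summing over $j$ proves (i).

For (ii), use $(z_1,u)$ with $u=(u_2,\dots,u_N)$ as global coordinates on $E_1$.
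By (\ref{2.4}), up to a fixed linear isomorphism $\nabla S_1$ is the map
$(z_1-g(z_1,u),u)$, where $g$ is smooth and $g(z_1,0)=\vf(z_1)$. The maps
$(z_1-g(z_1,su),u)$, $0\le s\le1$, all have the same zeros. For $s=0$ the degree
is the fixed point index of $\vf$. \hb

We also need a perturbation of $S_k$. Let $f:\R\to[0,\infty)$ be smooth, with
$f$ and $f'$ bounded. Let $\eta(w)$ be the first coordinate of $y_1\in\R^n$, and
put
\begin{equation}\label{2.5} G(w)=S_k(w)+f(\eta(w)). \end{equation}

{\bf Lemma 2.3.} {\it $G$ satisfies the Palais--Smale condition at every level
greater than $\sup f$. In particular $S_k$ satisfies it at every positive level.}

{\bf Proof.} Consider a sequence along which $\nabla G\to0$ and $G\to c$, and
suppose that it has no bounded subsequence. Since $\nabla G-\nabla Q$ is bounded,
so is $\nabla Q$ along the sequence. This says that all differences
$w_j-w_{j-1}$ are bounded. Hence every $w_j$ tends to infinity, and eventually
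lies outside $K$. Then $y_j-y_{j+1}=\partial G/\partial X_j\to0$, and
$$ Q(w)=\sum_j(y_j-y_1)\cdot(X_j-X_{j-1})\to0. $$
Thus $c\le\sup f$. \hb

The usual deformation lemma now applies. If $\sup f<a<b\le\infty$ and $G$ has no
critical value in $[a,b]$, then $G^a$ is a deformation retract of $G^b$, where
$G^\infty=E_k$.

\section{Homology of the action functionals}

\subsection{A displacement bound}

{\bf Proposition 3.1.} {\it For all $k\in\N$ and $a>0$, the map
$$ H_*(E_k,S_k^a)\to H_*(E_k,S_k^{a+e}) $$
induced by inclusion is zero.}

{\bf Proof.} By (\ref{2.1}) there is a smooth non-decreasing function
$f:\R\to[0,e]$, with $f'$ compactly supported, such that $f'>|I'|$ on $I''$.
Define $G$ by (\ref{2.5}).

Let $w$ be a critical point of $G$. By (\ref{2.4}) we have $u_j=0$ for
$2\le j\le kN$, while $u_1=-f'(\eta)v$, where $v$ is the unit vector in the
$x^1$-direction. Therefore
\begin{equation}\label{3.1} \vf^k(z_1)-z_1=f'(\eta)v. \end{equation}
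Note that $\eta$ is the $y^1$-coordinate of $z_1$. If $z_1\in K$, then
$\vf^k(z_1)\in K$ and $\eta\in I''$. The left side of (\ref{3.1}) then has
$x^1$-component at most $|I'|$, while $f'(\eta)>|I'|$, which is impossible.
So $z_1\notin K$. Then $w_j=z_j=z_1$ for all $j$, and $G(w)=f(\eta)\le e$.

Thus $G$ has no critical value greater than $e$, and Lemma 2.3 gives
$H_*(E_k,G^{a+e})=0$. Since $S_k\le G\le S_k+e$, we have
$$ S_k^a\subset G^{a+e}\subset S_k^{a+e}. $$
So the map in question factors through the zero module. \hb

{\bf Corollary 3.2.} {\it If $a>0$ and $[a,a+e]\cap\Spec(\vf^k)=\emptyset$, then
$H_*(E_k,S_k^a)=0$.}

{\bf Proof.} By Lemmas 2.2 and 2.3, the map in Proposition 3.1 is then an
isomorphism. \hb

\subsection{A trace identity}

Since $k\,\Spec(\vf)\subset\Spec(\vf^k)$, the number $\iota(a/k)$ is defined
whenever $a\notin\Spec(\vf^k)$.

{\bf Proposition 3.3.} {\it Let $k\in\N$ and $a>0$ with $a\notin\Spec(\vf^k)$.
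Then $H_*(E_k,S_k^a)$ is finite dimensional, and}
\begin{equation}\label{3.2}
\sum_{i\ge0}(-1)^i\,{\rm tr}\big(\sigma_*\,|\,H_i(E_k,S_k^a)\big)
=\varepsilon\,\iota(a/k).
\end{equation}

{\bf Proof.} The critical values of $S_k$ are bounded. By Lemma 2.3, the set $C$
of critical points with value greater than $a$ is therefore compact. Choose a
bounded invariant open neighborhood $U$ of $C$ with $\overline U\subset\{S_k>a\}$,
and a compact neighborhood $C'\subset U$ of $C$.

By Proposition 5.1 there is an invariant function $\widetilde S$, equal to $S_k$
outside $U$, whose critical points in $C'$ are non-degenerate. We take it so
$C^1$-close to $S_k$ that $\widetilde S>a$ on $\overline U$ and $\widetilde S$
has no critical point in $\overline U\setminus C'$. Then $\widetilde S^a=S_k^a$.
Moreover $\widetilde S$ satisfies the Palais--Smale condition at positive levels,
and has finitely many critical points above level $a$.

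For such a critical point $w$, let $E_w^-$ be the negative eigenspace of the
Hessian. Filter $(E_k,\widetilde S^a)$ by sublevel sets at regular values which
separate the critical values. Alternating sums of traces are additive in long
exact sequences. So Proposition 5.2 shows that the homology is finite
dimensional, and that the left side of (\ref{3.2}) equals
\begin{equation}\label{3.3}
\sum_{\sigma w=w}(-1)^{\dim E_w^-}\det(\sigma|E_w^-),
\end{equation}
where $w$ runs over the fixed critical points above level $a$.

Let $m_+$ and $m_-$ be the multiplicities of $1$ and $-1$ as eigenvalues of the
orthogonal map $\sigma|E_w^-$. The other eigenvalues occur in conjugate pairs.
Hence the determinant is $(-1)^{m_-}$ and $\dim E_w^-\equiv m_++m_-$ modulo $2$.
The term of $w$ in (\ref{3.3}) is therefore $(-1)^{m_+}$.

By invariance, $\nabla\widetilde S$ is tangent to $E_1$ along $E_1$. So the fixed
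critical points of $\widetilde S$ are exactly the critical points of
$\widetilde S|_{E_1}$. At such a point the Hessian commutes with $\sigma$. It
follows that the point is non-degenerate for $\widetilde S|_{E_1}$, with Morse
index $m_+$.

Thus (\ref{3.3}) is the degree of $\nabla(\widetilde S|_{E_1})$ on $U\cap E_1$.
On the boundary of this set the gradient agrees with that of $S_k|_{E_1}$. By
(\ref{2.3}), the degree is that of $\nabla S_1$ around its critical points with
value greater than $a/k$. By Lemma 2.2 it equals $\varepsilon\,\iota(a/k)$. \hb

\section{Proofs of Theorems 1.1--1.3}

{\bf Proof of Theorem 1.1.} An interval in $kJ(\vf)$ does not contain $0$.
Suppose first that it is $[a,a+e]$ with $a>0$, and that it misses
$\Spec(\vf^k)$. By Corollary 3.2 the left side of (\ref{3.2}) vanishes. So
$\iota(a/k)=0$, which contradicts $a/k\in J(\vf)$.

For an interval of negative numbers we apply this to $\vf^{-1}$. Passing to the
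inverse changes the sign of every action. It preserves fixed point indices,
because ${\rm id}-\vf^{-1}=-({\rm id}-\vf)\circ\vf^{-1}$, the dimension is even,
and $\vf$ preserves orientation.

Now let $I_1,\dots,I_s$ be disjoint compact intervals in $V$. The interval $kI_i$
contains at least $k|I_i|/e-1$ pairwise disjoint closed intervals of length $e$.
Hence
$$ \#(\Spec(\vf^k)\cap kV)\ \ge\ \frac ke\sum_{i=1}^s|I_i|-s. $$
The total length of the $I_i$ can be taken arbitrarily close to $|V|$, and
(\ref{1.3}) follows. \hb

\medskip
{\bf Proof of Theorem 1.2.} We proceed in two steps.

{\bf Step 1.} {\it The lower bounds.}

Let $\nu(d)$ be the number of values in $V$ which occur as mean actions of orbits
of minimal period $d$, so that $N_V(T)=\sum_{d\le T}\nu(d)$. We may assume that
all $\nu(d)$ are finite. Each element of $\Spec(\vf^k)\cap kV$ is $k$ times the
mean action of an orbit whose minimal period divides $k$. So
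$$ \#(\Spec(\vf^k)\cap kV)\le\sum_{d|k}\nu(d). $$
Summing over $k\le T$ and using (\ref{1.3}), we obtain
\begin{equation}\label{4.1}
\sum_{j\ge1}N_V(T/j)=\sum_{k\le T}\sum_{d|k}\nu(d)\ \ge\
\Big(\frac{|V|}{2e}-o(1)\Big)T^2 .
\end{equation}
Suppose that $N_V(T)\le bT^2$ for all $T\ge T_0$. Only the terms with $j\le T$ on
the left of (\ref{4.1}) can be non-zero. So the left side is at most
$b\pi^2T^2/6+TN_V(T_0)$. This gives $b\ge3|V|/(\pi^2e)$ and proves (\ref{1.4}).

If the upper limit in (\ref{1.4}) is finite, there is $b$ with $N_V(T)\le bT^2$
for all $T>0$. For each $m\in\N$ the left side of (\ref{4.1}) is then at most
$mN_V(T)+bT^2/m$. Choosing $m>4eb/|V|$, we get
$$ \liminf_{T\to\infty}N_V(T)/T^2\ge|V|/(4em)>0. $$

{\bf Step 2.} {\it The constants are optimal.}

Fix $\rho>0$ and $0<s<1$. Let $h$ be smooth on $[0,\infty)$, with $h=0$ on
$[\rho,\infty)$, $h''>0$ on $[0,\rho)$, and $h'(0)=-s$. We can choose $h$ with
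$h(0)$ arbitrarily close to $s\rho$. Let $H(z)=h(\pi|z|^2)$.

The map $\vf$ rotates the sphere $\pi|z|^2=r$ through the angle $2\pi|h'(r)|$.
Its only fixed point in $\{\pi|z|^2<\rho\}$ is the origin, which has index $1$
and action of absolute value $h(0)$. Hence $V=J(\vf)$ is an interval of length
$h(0)$.

The remaining periodic points of non-zero action fill the spheres on which
$|h'(r)|$ is a reduced fraction $j/d\in(0,s)$. On each of these spheres the
minimal period is $d$ and the mean action is constant. The standard count of
reduced fractions gives
$$ N_V(T)\le\Big(\frac{3s}{\pi^2}+o(1)\Big)T^2 . $$
Since any $e>\rho$ is admissible, $|V|/e$ can be arbitrarily close to $s$. So
$3/\pi^2$ cannot be increased. If Theorem 1.1 held with $\theta e$ in place of
$e$ for some $\theta<1$, Step 1 would increase it. \hb

\medskip
{\bf Proof of Theorem 1.3.} Suppose that $\O(T)=o(T^2)$. Then $\O(T)$ is finite
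for every $T$, so each $\vf^m$ has only finitely many fixed points of non-zero
action. These are isolated fixed points, since $A_{\vf^m}$ is continuous.

Assume that the indices of those with action $a\ne0$ have a non-zero sum. Then
the function $\iota$ of $\vf^m$ takes different values on the two sides of $a$.
So $J(\vf^m)\ne\emptyset$, and Theorem 1.2 applies to $\vf^m$. An orbit of
$\vf^m$ with minimal period at most $T$ lies in an orbit of $\vf$ with minimal
period at most $mT$. Each orbit of $\vf$ contains at most $m$ orbits of $\vf^m$.
Therefore $\limsup\O(mT)/T^2>0$, a contradiction. This proves the first
assertion.

It remains to show that its conclusion fails in cases (i) and (ii).

In case (i) we apply Lemmas 2.1 and 2.2 in the original coordinates, with any
box $K$ containing the support and with $N=1$. Neither lemma uses (\ref{2.1}).
Then $S_1=F$ is compactly supported and not identically zero, so its maximum or
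its minimum is a number $a\ne0$. The fixed points with action $a$ correspond to
the points where this extremum is attained, and these are isolated critical
points. In even dimensions the gradient has degree $1$ at an isolated critical
point which is an extremum. By Lemma 2.2, all these fixed points have the same
non-zero index, so their indices do not add up to zero.

In case (ii) let $m$ be the minimal period of the orbit and $\alpha$ its mean
action. The fixed points of $\vf^m$ with action $m\alpha$ are exactly the $m$
points of the orbit. The germs of $\vf^m$ at these points are conjugate by
powers of $\vf$. So they have the same index $\pm1$, and the sum is $\pm m\ne0$.
\hb

\section{Appendix}

Here we state the two standard facts used in Proposition 3.3. They are special
cases of the results of A. Wasserman in Section 4 of \cite{Was}, where for a
finite group a non-degenerate critical orbit is a finite set of non-degenerate
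critical points. Let a finite group $\Gamma$ act orthogonally on a
finite-dimensional Euclidean space $E$, and let $G:E\to\R$ be smooth and
invariant.

\medskip
{\bf Proposition 5.1.} {\it Let $U\subset E$ be bounded, open and invariant, and
let $C'\subset U$ be compact. There are smooth invariant functions, arbitrarily
$C^1$-close to $G$ and equal to $G$ outside $U$, all of whose critical points in
$C'$ are non-degenerate.}

This is the density of invariant Morse functions, combined with an invariant
cut-off function which is supported in $U$ and equals $1$ near $C'$.

\medskip
{\bf Proposition 5.2.} {\it Suppose that $G$ satisfies the Palais--Smale
condition on $[a,b]$, that $c\in(a,b)$ is its only critical value there, and
that the critical points at level $c$ are non-degenerate. Then there is a
$\Gamma$-equivariant isomorphism
$$ H_*(G^b,G^a)\cong\bigoplus_wH_*(E_w^-,E_w^-\setminus\{0\}), $$
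where $w$ runs over these critical points and $E_w^-$ is the negative eigenspace
of the Hessian at $w$.}

The summand of $w$ is one-dimensional and lies in degree $\dim E_w^-$. An element
$\gamma\in\Gamma$ maps it to the summand of $\gamma w$. If $\gamma w=w$, it acts
on this summand by $\det(\gamma|E_w^-)$.

\end{document}
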